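\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal{A}}

\title{Uniqueness in Hamilton-Jacobi equations with constraints, without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $\p_tu=|\nabla u|^2+R(x,I(t))$, where the unknown $I(t)$ enforces $\max_x u(t,x)=0$. The known uniqueness theorems require $R$ to decrease in $I$. We drop this requirement and impose an admissibility condition on $I$, which is automatic when $R$ is strictly decreasing. The admissible solution is unique for concave data. Without concavity, it is unique for a generic $R$ of class $C^2$ in every dimension, and under explicit nondegeneracy conditions in dimension one. Uniqueness fails in general, even for smooth data with $R$ strictly decreasing in $I$. As an application, we identify the small mutation limit of selection-mutation models with an Allee effect or several ecological equilibria.
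\end{abstract}

\section*{Version fran\c{c}aise abr\'eg\'ee}
On \'etudie le probl\`eme (\ref{HJ}) sans supposer $R$ monotone en $I$. Une solution est dite admissible si $I$ est croissante et si ses sauts v\'erifient (\ref{adm}). Une telle solution existe toujours. Elle est unique pour des donn\'ees concaves (Th\'eor\`eme \ref{t1}) et, sans concavit\'e, pour $R$ g\'en\'erique (Th\'eor\`eme \ref{t2}). En revanche, la stricte d\'ecroissance de $R$ en $I$ ne suffit pas \`a l'unicit\'e (Th\'eor\`eme \ref{t3}). Enfin, sous les hypoth\`eses du Th\'eor\`eme \ref{t6}, toute limite du mod\`ele de s\'election-mutation (\ref{para}) est admissible.

\section{Introduction}
This paper is about the role of monotonicity in the uniqueness of the pair $(u(t,x),I(t))$ solving
\begin{equation}\label{HJ}
\p_tu=|\nabla u|^2+R(x,I(t))\quad(t>0,\ x\in\R^d),\qquad \max_xu(t,x)=0,\qquad u(0,\cdot)=u_0 .
\end{equation}
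Throughout, $0\le I_0<\bar I$ are given and
\begin{equation}\label{hyp}
\begin{array}{l}
R\in C^2(\R^d\times[0,\bar I])\text{ is bounded from above},\qquad R(\cdot,\bar I)<0,\\[2pt]
u_0\in C(\R^d),\qquad \max u_0=0,\qquad u_0(x)\to-\infty\text{ as }|x|\to\infty,\\[2pt]
R(x,I_0)\ge0\text{ at some maximum point $x$ of }u_0 .
\end{array}
\end{equation}
A solution consists of a measurable multiplier $I:[0,\infty)\to[0,\bar I]$, defined up to null sets, and of the variational solution $u$ given by (\ref{dpp}) below, subject to the constraint. For the equivalence with viscosity solutions, see \cite{MR2,CL}. We write $\Gamma(t)=\{x:u(t,x)=0\}$ and $I(0-)=I_0$. A solution is \emph{admissible} if $I\ge I_0$, $I$ is nondecreasing, and
\begin{equation}\label{adm}
\max_{x\in\Gamma(t)}R(x,J)\ge0\qquad\text{whenever } t\geq 0\text{ and } I(t-)<J<I(t+).
\end{equation}
Every solution is admissible (Lemma \ref{auto}) when $R$ is strictly decreasing in $I$, and more generally when
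\begin{equation}\label{sign}
R(x,J)\ge0\ \Longrightarrow\ R(x,I)>0\ \text{ for all }I<J .
\end{equation}
Our first result concerns concave data.

\begin{theorem}\label{t1}
Let $u_0\in C^2$ with $D^2u_0<0$ everywhere, and let $R$ be concave in $x$. Suppose that there is $I_M\in[I_0,\bar I)$ such that $\sup R(\cdot,I)>0$ for $I_0\le I<I_M$ and $R(\cdot,I)<0$ for $I>I_M$. Then (\ref{HJ}) has exactly one admissible solution. The function $u(t,\cdot)$ is concave and $C^{1,1}_{\rm loc}$, and $\Gamma(t)=\{\bar x(t)\}$ with $\bar x$ locally Lipschitz. Under (\ref{sign}) there is no other solution, $I$ is continuous for $t>0$, and $u$ is classical.
\end{theorem}

To go beyond concavity, call $(x,I)$ a \emph{critical zero} if $I\ge I_0$, $R(x,I)=0$ and $\nabla R(x,I)=0$; here and below $\nabla=\nabla_x$. We use the following condition, which is generic (see Section \ref{sgen}).
\begin{itemize}
\item[(H)] $\p_IR$ does not vanish at critical zeros. It has the same sign at any two critical zeros with the same $I$, and this sign is negative if $I=I_0$.
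\end{itemize}
We say that $R$ has \emph{finite type} if $R\in C^\infty$ and the zeros of each function $R(x,\cdot)$ have finite order.

\begin{theorem}\label{t2}
Under (H), problem (\ref{HJ}) has exactly one admissible solution in each of the following cases:
\begin{itemize}
\item[(a)] $\p_IR\ne0$ on $\{R=0\}$;
\item[(b)] $R$ is strictly concave in $I$, and $R(x,\cdot)$ has only simple zeros when $u_0(x)=0$;
\item[(c)] $d=1$ and $R$ has finite type.
\end{itemize}
Moreover, fix any $d$ and $u_0$. Let $\mathcal R$ be the set of all $R$ that satisfy (\ref{hyp}) and tend to $-\infty$ as $|x|\to\infty$, uniformly in $I$, with the topology of uniform $C^2$ convergence. The admissible solution is unique for all $R$ in a dense $G_\delta$ subset of $\mathcal R$.
\end{theorem}

One might hope for uniqueness for all smooth $R$ satisfying (H), or at least for the strictly decreasing ones. Both statements are false.

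\begin{theorem}\label{t3}
There are $C^\infty$ data satisfying (\ref{hyp}) and (H) of each of the following kinds.
\begin{itemize}
\item[(a)] $d=1$, $\p_IR(x,I)<0$ for all $x$ and all $I\ne I_0$, and there is a continuum of admissible solutions.
\item[(b)] $d=2$, $R$ is a polynomial satisfying the assumptions of Theorem \ref{t1} and strictly concave in $I$, $u_0$ is strictly concave, and there are at least two admissible solutions.
\end{itemize}
\end{theorem}

Thus neither assumption of Theorem \ref{t2}(c) can be dropped, and in Theorem \ref{t1} the condition $D^2u_0<0$ cannot be weakened to strict concavity.

Solutions of (\ref{HJ}) were constructed in \cite{PB,BMP,LMP}, and Perthame and Barles \cite{PB} obtained uniqueness for separable $R$. Mirrahimi and Roquejoffre \cite{MR1,MR2} proved it for uniformly concave $R$ and $u_0$ with bounded third derivatives, assuming $\p_IR\le-c<0$. Theorem \ref{t1} contains their uniqueness statement. Kim \cite{K} treated a one-dimensional class, and G\'arriz and Mirrahimi \cite{GM} a locally concave one. The most general result known to us is due to Calvez and Lam \cite{CL}. It allows general convex Hamiltonians and $BV$ multipliers, and needs no concavity in $x$. For (\ref{HJ}) it requires $\p_IR<0$ everywhere, a special case of Theorem \ref{t2}(a). Its proof rests on a positive lower bound for $-\p_IR$, whereas the main issue here is that $R$ and $\p_IR$ may vanish together.

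Section 2 recalls the model and comments on the assumptions. Admissible solutions are constructed in Section 3. Section 4, the core of the paper, proves Theorems \ref{t1} and \ref{t2}. Section 5 proves Theorem \ref{t3}, and Section 6 returns to the model.

\section{Background and motivation}
Consider a population with density $n_\e$, structured by a trait $x$:
\begin{equation}\label{para}
\p_tn_\e-\e\Delta n_\e=\frac{n_\e}{\e}R(x,I_\e(t)),\qquad I_\e(t)=\int_{\R^d}\psi(x)n_\e(t,x)\,dx .
\end{equation}
In the approach of \cite{DJMP,PB}, problem (\ref{HJ}) describes the limit of $u_\e=\e\log n_\e$. Monotonicity of $R$ in $I$ says that individuals only compete. It fails when they also cooperate. For instance, $R=r(x)-(I-a(x))^2$ describes an Allee effect and is concave in $I$, as in Theorem \ref{t2}(b). A trait may also have several stable population sizes, and $I$ must jump when evolution makes the current one disappear.

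A selection rule is then unavoidable. If $u_0=-|x|^2$ and $R=p(I)-|x|^2$, every measurable $I$ with values in $\{p=0\}$ gives a solution. Condition (\ref{adm}) asks that the population can pass through the size $J$ only if some trait that is present does not decline at that size. The monotonicity of $I$ is the pessimization principle, proved in \cite{CL} for $\p_IR<0$. Section 6 derives both properties from (\ref{para}). Assumption (H) prevents the population from resting at an unstable equilibrium: in the example above with $p(I)=I(1-I)$ and $I_0=0$, an admissible jump from $0$ to $1$ can occur at any time.

Several ideas below are borrowed. Testing one solution on the optimal paths of another comes from \cite{CL}. Following the point $\bar x(t)$ in the concave case comes from \cite{LMP,MR1}; we combine it with a transversality argument of the kind used for discontinuous ODEs \cite{Br}. The scheme of Section 3 resembles Moreau's catching-up algorithm \cite{Mo}. Differentiating $I_\e$ twice in time is the method of \cite{PB}.

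\section{Existence}
For a multiplier $I$ and $\gamma\in H^1(0,t;\R^d)$, set
\begin{equation}\label{dpp}
\A^I_t(\gamma)=u_0(\gamma(0))+\int_0^t\Big(R(\gamma,I)-\frac{|\dot\gamma|^2}4\Big)ds,\qquad u(t,x)=\sup_{\gamma(t)=x}\A_t^I(\gamma).
\end{equation}
We recall some standard facts. On bounded time intervals, paths whose action exceeds a given number are bounded in $H^1$, uniformly in $I$. So the supremum is attained, $u$ is continuous, and $u(t,x)\to-\infty$ as $|x|\to\infty$, uniformly in $I$ and locally uniformly in $t$. If $I_n\to I$ a.e.\ and $R_n\to R$ uniformly, then $u_n\to u$ locally uniformly. By dynamic programming, the problem can be restarted at any time.

Let $(u,I)$ be a solution, $x\in\Gamma(t)$, and $\gamma$ an optimal path ending at $x$. Since $u\le0$,
\begin{equation}\label{fb}
\int_t^{t'}R(x,I)\le0\quad(t'>t),\qquad\int_s^t\Big(R(\gamma,I)-\frac{|\dot\gamma|^2}4\Big)\ge0\quad(s<t).
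\end{equation}
As $\gamma$ maximizes $\A^I_t$ among all paths, the Euler-Lagrange equation gives
\begin{equation}\label{EL}
\dot\gamma(s)=2\int_s^t\nabla R(\gamma,I),\qquad |\dot\gamma(s)|\le C(t-s).
\end{equation}
By (\ref{fb}), $R(x,I(t))=0$ if $t>0$ is a Lebesgue point of $I$. If $I$ is nondecreasing, then for all $x\in\Gamma(t)$,
\begin{equation}\label{pm}
R(x,I(t+))\le0,\qquad\text{and}\qquad R(x,I(t-))\ge0\ \text{ if }t>0 .
\end{equation}
For nondecreasing $I$ we use the left-continuous inverse
\[
T(J)=|\{t\geq 0:I(t)<J\}| .
\]
By (\ref{hyp}), (\ref{adm}) and (\ref{pm}), an admissible solution satisfies
\begin{equation}\label{level}
\max_{\Gamma(t)}R(\cdot,J)\ge0\quad\text{if }I(t-)\le J\le I(t+),\text{ in particular if $J\geq I_0$ and }t=T(J)<\infty .
\end{equation}
It follows that $I<\bar I$.

\begin{theorem}\label{exist}
Problem (\ref{HJ}) has an admissible solution. If $R_n\to R$ uniformly and $I_n$ is admissible for $R_n$, a subsequence of $(I_n)$ converges a.e.\ to an admissible multiplier for $R$.
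\end{theorem}

\begin{proof}
Let $h=(\bar I-I_0)/N$ and $J_k=I_0+kh$. We construct a step function $I^h$, with value function $u^h\le0$, together with times $t_k$ and points $x_k$ such that
\begin{equation}\label{scheme}
u^h(t_k,x_k)=0,\qquad R(x_k,J_k)\ge0 .
\end{equation}
For $k=0$, take $t_0=0$ and use (\ref{hyp}). For $k\ge1$, set $I^h=J_k$ on $[t_{k-1},t_k)$, where $t_k\in[t_{k-1},\infty]$ is the largest time up to which this choice keeps $u^h\le0$. We stop when $t_k=\infty$, which happens for $k=N$ at the latest. If $t_k<\infty$, keeping the value $J_k$ produces paths of positive action at times $t$ arbitrarily close to $t_k$. These satisfy $\int_{t_k}^tR(\gamma,J_k)>0$, and a limit point $x_k$ of their endpoints satisfies (\ref{scheme}).

Resting at $x_{k-1}$ on $[t_{k-1},t_k]$ shows that $\max u^h(t,\cdot)\ge-Ch$ on bounded time intervals. By Helly's theorem, a subsequence of $(u^h,I^h)$ converges to a solution with $I\geq I_0$ nondecreasing. If $I(t-)<J<I(t+)$, choose $k=k(h)$ with $J_k\to J$. Then $t_k\to t$, and (\ref{scheme}) gives (\ref{adm}). The second assertion follows in the same way from (\ref{level}).
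\end{proof}

By restarting, a solution that is admissible up to time $t$ can be continued from any level $J\geq I(t-)$ such that $\max_{\Gamma(t)}R(\cdot,J')\ge0$ for $J'\in[I(t-),J]$.

\begin{lemma}\label{auto}
Under (\ref{sign}), every solution is admissible.
\end{lemma}

\begin{proof}
The set $F_J=\{t:\max_{\Gamma(t)}R(\cdot,J)\ge0\}$ is closed. By (\ref{sign}), a Lebesgue point $t>0$ belongs to $F_J$ if and only if $I(t)\ge J$. If $t\in F_J$ and $(t,t')\cap F_J=\emptyset$, then $I<J$ a.e.\ on $(t,t')$. So $R(x,I)>0$ a.e.\ there for some $x\in\Gamma(t)$, against (\ref{fb}). Hence $F_J$ is empty or a closed half-line. Therefore $I$ is nondecreasing, and $t\in F_J$ whenever $J<I(t+)$. Finally, $0\in F_{I_0}$ gives $I\ge I_0$.
\end{proof}

\section{Uniqueness}
Two distinct admissible solutions $(u_i,I_i)$ are said to \emph{separate} at $t_0=\sup\{t\geq0:I_1=I_2\text{ a.e.\ on }(0,t)\}$. They share $u(t_0,\cdot)$, $\Gamma(t_0)$ and $I(t_0-)$. We begin with two lemmas on a single admissible solution.

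\begin{lemma}\label{move}
Let $x\in\Gamma(t)$.
\begin{itemize}
\item[(i)] With $g=\nabla R(x,I(t+))$, we have $\int_t^{t+h}R(x,I)\le-\big(\frac14|g|^2+o(1)\big)h^3$ as $h\downarrow0$. In particular, $g=0$ if $R(x,I(s))\ge0$ for $s>t$ close to $t$.
\item[(ii)] If $t>0$ and $R(x,I(s))\le0$ for $s<t$ close to $t$, then $\nabla R(x,I(t-))=0$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), follow the path $x+h(s-t)g$ on $[t,t+h]$ and use $u(t+h,\cdot)\le0$. For (ii), suppose that $g=\nabla R(x,I(t-))\ne0$. By (\ref{EL}), an optimal path satisfies $\gamma(s)=x-(t-s)^2(g+o(1))$. So $R(\gamma(s),I(s))<0$ for $s<t$ close to $t$, against (\ref{fb}).
\end{proof}

\begin{lemma}\label{stable}
Assume (H). Let $x\in\Gamma(t)$, $a=I(t+)$ and $R(x,a)=0$. Then $R(x,\cdot)$ takes negative values in every right neighbourhood of $a$. In particular $\p_IR(x,a)\le0$.
\end{lemma}

\begin{proof}
Otherwise $(x,a)$ is a critical zero, by Lemma \ref{move}(i). By (H), $\p_IR>0$ at all critical zeros of level $a$, and $a>I_0$. By (\ref{fb}), $I=a$ just after $t$, hence also just after $t_1=T(a)$.

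On $\Gamma(t_1)$ we have $R(\cdot,a)\le0$. Equality holds on a nonempty set $E$, which consists of critical zeros by Lemma \ref{move}(i). By compactness, $\max_{\Gamma(t_1)}R(\cdot,J)<0$ for $J<a$ close to $a$. So (\ref{adm}) gives $I(t_1-)=a$, and $t_1>0$.

Let $\gamma$ be optimal for $(t_1,y)$ with $y\in E$. For $s<t_1$ close to $t_1$ we have $I(s)<a$, and so
\[
R(\gamma(s),I(s))<R(\gamma(s),a)\le C|\gamma(s)-y|^2 .
\]
Since $\int_s^{t_1}|\gamma-y|^2\le(t_1-s)^2\int_s^{t_1}|\dot\gamma|^2$, this contradicts (\ref{fb}).
\end{proof}

\subsection{Concave data: proof of Theorem \ref{t1}}
Here $I$ need not be a continuous function of $\bar x$. We compare instead the times at which two solutions reach a given level.

\emph{Step 1: the optimal path.} Fix a time horizon $\tau$. For $t\le\tau$, regard $\A^I_t$ as a functional on $H^1(0,\tau)$ by integrating the kinetic term up to $\tau$. Its maximizers are then constant on $[t,\tau]$. On bounded sets, $\A^I_t$ is uniformly concave with Lipschitz differential, uniformly in $t$ and $I$. So it has a unique maximizer $\gamma_t$, and $\Gamma(t)=\{\bar x(t)\}$ with $\bar x(t)=\gamma_t(\tau)$.

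For $s<t$, set $\ell(\phi)=\int_s^t\nabla R(\gamma_t,I)\cdot\phi$. Then $D\A^I_s(\gamma_s)-D\A^I_s(\gamma_t)=\ell$, whence
\begin{equation}\label{coerc}
\ell(\gamma_t-\gamma_s)\ge c\|\gamma_t-\gamma_s\|_{H^1}^2\ge c'\|\ell\|^2 .
\end{equation}
In particular $\|\gamma_t-\gamma_s\|_{H^1}\le C(t-s)$, and $\bar x$ is Lipschitz. For two multipliers, uniform concavity gives in the same way
\begin{equation}\label{lip}
|\bar x_1(t)-\bar x_2(t)|\le C\int_0^t|I_1-I_2| .
\end{equation}

\emph{Step 2: transversality.} Suppose that two admissible solutions separate at $t_0$, with $a=I_1(t_0+)\le I_2(t_0+)$, and let $x_0=\bar x(t_0)$. By (\ref{level}) we have $I_i\le I_M$, so separation implies $a<I_M$. Since $R(x_0,a)=0<\sup R(\cdot,a)$, concavity gives $g=\nabla R(x_0,a)\ne0$. If $I_2(t_0+)>a$, then $R(x_0,\cdot)\ge0$ to the right of $a$, contradicting Lemma \ref{move}(i) for $I_1$. So $I_2(t_0+)=a$. The same lemma shows that $I_i(t)>a$ for $t>t_0$.

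Let $b=\max_iI_i(t_0+\delta)$, so that $b\to a$ as $\delta\to0$. Take either solution and $t_0\le s<t\le t_0+\delta$. On $(s,t)$ we have $\gamma_s=\bar x(s)$, $\gamma_t=\bar x(t)+O((t-s)^2)$ and $\nabla R(\gamma_t,I)=g+o(1)$ as $\delta\to0$. Testing $\ell$ on a constant gives $\|\ell\|\ge c(t-s)$. So (\ref{coerc}) yields $g\cdot(\bar x(t)-\bar x(s))\ge c(t-s)$ for small $\delta$. Therefore, with $c>0$ independent of $\delta$,
\begin{equation}\label{trans}
R(\bar x_i(t),J)-R(\bar x_i(s),J)\ge c(t-s)\qquad(a\le J\le b).
\end{equation}

\emph{Step 3: contraction.} Set $T_i^\delta=\min(T_i,t_0+\delta)$. Let $J\in(a,b)$ and suppose, say, that $T_2^\delta(J)<t:=T_1^\delta(J)$. Put $J'=I_1(t-)\in(a,J]$ and $s=T_2(J')\in[t_0,T_2^\delta(J)]$. We have $R(\bar x_1(t),J')=0$, because $R(\bar x_1,I_1)=0$ a.e., and $R(\bar x_2(s),J')\ge0$ by (\ref{level}). By (\ref{trans}) and (\ref{lip}),
\[
c(t-s)\le R(\bar x_2(s),J')-R(\bar x_1(s),J')\le C\Delta,\qquad\Delta:=\int_{t_0}^{t_0+\delta}|I_1-I_2| .
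\]
So $|T_1^\delta-T_2^\delta|\le C\Delta$ on $(a,b)$. By Fubini's theorem, $\Delta=\int_a^b|T_1^\delta-T_2^\delta|\le C(b-a)\Delta$. Hence $\Delta=0$ for small $\delta$, a contradiction.

\emph{Step 4: regularity.} The function $u(t,\cdot)$ is concave because $\A^I_t$ is. Translating optimal paths shows that it is locally semiconvex. So it is $C^{1,1}_{\rm loc}$, and by concavity $\nabla u$ is continuous in $(t,x)$. Under (\ref{sign}), $R(\bar x(t),\cdot)$ has a single zero, so $I(t-)=I(t+)$ for $t>0$. The locally Lipschitz function $u$ satisfies the equation a.e., with a continuous right-hand side, and is therefore $C^1$. Lemma \ref{auto} completes the proof. \qed

\subsection{Where two solutions can separate}
A point $x_0\in\Gamma(t)$ is a \emph{quadratic maximum} if $-C|y|^2\le u(t,x_0+y)\le-c|y|^2$ for small $y$, with $c>0$.

\begin{proposition}\label{sep}
Assume (H). Let two admissible solutions separate at $t_0$, and let $a=\min_iI_i(t_0+)$. Then there is $x_0\in\Gamma(t_0)$ with $R(x_0,a)=\p_IR(x_0,a)=0$. If $R$ has finite type, then $d\ge2$, and some such $x_0$ is not a quadratic maximum.
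\end{proposition}

Cases (a) and (c) of Theorem \ref{t2} follow at once. In case (b), we would have $t_0>0$ and $R(x_0,J)<0$ for $J\ne a$. Then $I(t_0-)=a$ by (\ref{pm}), and $(x_0,a)$ is a critical zero by Lemma \ref{move}(ii). This contradicts (H).

The proof of the proposition uses an estimate on the signed region between two monotone graphs.

\begin{lemma}\label{area}
Let $T_1,T_2:(0,J)\to[0,t']$ be nondecreasing. Set $M(\sigma)=\int_0^\sigma(T_1-T_2)$ and $\chi(s,\sigma)=\mathbf 1_{s<T_1(\sigma)}-\mathbf 1_{s<T_2(\sigma)}$. If $F\ge0$ is continuous on $[0,t']\times[0,J]$ and nonincreasing in each variable, then
\[
\Big|\iint F\chi\Big|\le\max F\ \max_{[0,J]}|M| .
\]
\end{lemma}

\begin{proof}
By the layer-cake formula, it suffices to bound the integral of $\chi$ over a set $\{s<S(\sigma)\}$ with $S$ nonincreasing. This integral is $\int_0^J(\min(S,T_1)-\min(S,T_2))$. Choose $\sigma_i\in[0,J]$ such that $T_i\le S$ before $\sigma_i$ and $T_i>S$ after it, and suppose, say, that $\sigma_1\le\sigma_2$. The integrand equals $T_1-T_2$ on $(0,\sigma_1)$, lies between $0$ and $T_1-T_2$ on $(\sigma_1,\sigma_2)$, and vanishes afterwards. So the integral lies between $M(\sigma_1)$ and $M(\sigma_2)$.
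\end{proof}

\begin{proof}[Proof of Proposition \ref{sep}]
Translate $t$ and $I$ so that $t_0=0$ and $a=I_1(0+)=0$, and compute actions from this time on. We have $R(\cdot,0)\le0$ on $\Gamma(0)$; let $E$ be the set where equality holds. By Lemma \ref{stable}, $\p_IR(\cdot,0)\le0$ on $E$. If the proposition fails, each $x_0\in E$ is of one of two kinds:
\begin{itemize}
\item \emph{simple}: $\p_IR(x_0,0)<0$;
\item \emph{tame}: $\p_IR(x_0,0)=0$, $R$ has finite type, and either $d=1$ or $x_0$ is a quadratic maximum.
\end{itemize}
At a tame point, $g=\nabla R(x_0,0)\ne0$ by (H). By Lemma \ref{stable}, the first nonzero derivative of $R(x_0,\cdot)$ at $0$ is negative. So $R(x_0,\cdot)$ is concave and strictly decreasing in a right neighbourhood of $0$.

\emph{Step 1: an estimate on the maximum points.} Fix $i$ and consider a sequence of triples $(J,t,x)$ with $0<J\to0$, $0\le t\to0$ and
\[
I_i<J\text{ on }(0,t),\qquad x\in\Gamma_i(t),\qquad R(x,J)\ge0 .
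\]
Along a subsequence, $x\to x_0\in E$. We claim that eventually
\begin{equation}\label{key}
\begin{array}{ll}
R(x,0)\ge cJ&\text{if $x_0$ is simple},\\[2pt]
R(x,0)\ge c|x-x_0|>0\quad\text{and}\quad t^2\le C|x-x_0|&\text{if $x_0$ is tame}.
\end{array}
\end{equation}
The first line is clear. Let $x_0$ be tame. Then $0<-R(x_0,J)\le R(x,J)-R(x_0,J)\le C|x-x_0|$, so $x\ne x_0$. If $t>0$, Lemma \ref{move}(i) gives $tR(x_0,J)\le\int_0^tR(x_0,I_i)\le-ct^3$, which bounds $t^2$. It remains to show that $g\cdot(x-x_0)\ge c|x-x_0|$. For $d=1$, this follows from $R(x,J)>R(x_0,J)$.

If $x_0$ is a quadratic maximum, then $t>0$. Let $\gamma$ be optimal for $(t,x)$ and write $\gamma(0)=x_0+y$. Comparing $\gamma$ with its translate starting at $x_0+z$, where $z\to0$, gives
\[
u(0,x_0+y)-u(0,x_0+z)+t(g+o(1))\cdot(y-z)\ge0 .
\]
The choice $z=0$ yields $|y|\le Ct$. The choice $z=\kappa tg$, with $\kappa>0$ small and fixed, then yields $g\cdot y\ge ct$. Since $x-x_0=y+O(t^2)$ by (\ref{EL}), the claim follows.

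\emph{Step 2: no jump and no plateau.} If $I_2(0+)>0$, admissibility provides triples as in Step 1 with $t=0$. Then (\ref{key}) contradicts $R(\cdot,0)\le0$ on $\Gamma(0)$. So $I_2(0+)=0$, and the two solutions now play symmetric roles.

Suppose that $I_1=0$ just after $0$. Then $I_2(t)>0$ for $t>0$. By Lemma \ref{move}(i) and (H), all points of $E$ are simple. For small $t>0$, an optimal path for $I_2$ ending in $\Gamma_2(t)$ stays close to $E$, by (\ref{EL}) and (\ref{pm}). Its action for $I_1$ is therefore positive, which is impossible.

Hence $T_1$ and $T_2$ are finite and positive for small $J>0$, and $T_i(0+)=0$.

\emph{Step 3: choice of a level.} Let $M(\sigma)=\int_0^\sigma(T_1-T_2)$. Then $M(\sigma)/\sigma\to0$ as $\sigma\to0$, and $M$ does not vanish identically near $0$. Maximize $|M(\sigma)|/\sigma$ over $(0,\delta]$ and let $\delta\to0$. After exchanging the solutions if necessary, we obtain a sequence of levels $J\to0$ and numbers $\eta>0$ with
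\[
M(J)=\eta J,\qquad|M(\sigma)|\le\eta\sigma\quad(0\le\sigma\le J).
\]
Set $t=T_2(J)$ and $t'=T_1(J)$. Taking the left derivative of $M$ at $J$ gives $t'-t\ge\eta$. By (\ref{level}), there is $x\in\Gamma_2(t)$ with $R(x,J)\ge0$. Step 1 applies to these triples.

Let $\gamma$ be optimal for $u_2(t,x)$, and extend it by the constant $x$ on $[t,t']$. For the multiplier $\min(I_2,J)$, its action on $[0,t']$ is $(t'-t)R(x,J)\ge\eta R(x,J)$. For $I_1$, its action is nonpositive. With $k=-\p_IR$ and $\chi$ as in Lemma \ref{area}, subtraction gives
\begin{equation}\label{main}
0\ge\eta R(x,J)+\int_0^{t'}\!\!\int_0^Jk(\gamma(s),\sigma)\chi(s,\sigma)\,d\sigma\,ds .
\end{equation}

\emph{Step 4: conclusion.} Write $k(\gamma(s),\sigma)=k(x,\sigma)+\rho(s,\sigma)$. The function $N(\sigma)=\eta\sigma-M(\sigma)$ vanishes at $0$ and $J$, and $0\le N\le2\eta\sigma$. Set $\mu=\max_{[0,J]}(\p_I^2R(x,\cdot))_+$. An integration by parts gives
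\[
\iint k(x,\sigma)\chi=\int_0^Jk(x,\sigma)M'(\sigma)\,d\sigma=\eta\big(R(x,0)-R(x,J)\big)-\int_0^J\p_I^2R(x,\sigma)N(\sigma)\,d\sigma ,
\]
and the last integral is at most $\eta\mu J^2$.

By (\ref{EL}), $|\p_s\rho|\le Ct$, and $\rho=0$ for $s\ge t$. Also $|\p_\sigma\rho|\le L$, where $L=C$ in general and $L=Ct^2$ if $R\in C^3$. Let $F=Ct(t-s)_++L(J-\sigma)$. Lemma \ref{area} applies to $F$ and to $F+\rho$, and gives $|\iint\rho\chi|\le3(Ct^2+LJ)\eta J$. We insert these bounds in (\ref{main}) and divide by $\eta$:
\[
R(x,0)\le\mu J^2+3J(Ct^2+LJ).
\]
If $x_0$ is simple, the right-hand side is $o(J)$. If $x_0$ is tame, concavity of $R(x_0,\cdot)$ gives $\mu\le C|x-x_0|$, so the right-hand side is at most $CJ|x-x_0|$. In both cases this contradicts (\ref{key}).
\end{proof}

\subsection{Generic uniqueness: end of the proof of Theorem \ref{t2}}\label{sgen}
By Theorem \ref{exist}, the set of $R\in\mathcal R$ having two admissible multipliers at distance at least $1/n$ in $L^1(e^{-t}dt)$ is closed. So uniqueness holds on a $G_\delta$ set. To prove density, we perturb $R$ by a convex function of $I$ that makes the solution jump over the levels where it could branch.

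\emph{Step 1: preparation.} After adding a small constant, $\max_{\Gamma(0)}R(\cdot,I_0)>0$. After smoothing $R$ near the compact set $\{R\ge-1\}$, we may also assume (H), by the multijet transversality theorem \cite[Ch.~II, \S4]{GG}. Indeed, each of the following imposes one more equation than there are variables: a critical zero with $\p_IR=0$; a critical zero of level $I_0$; two distinct critical zeros of the same level.

By compactness, (\ref{hyp}) and (H) persist for $\tilde R=R+p(I)$ when $p$ is small in $C^1$, and the zeros of $\tilde R$ stay in a fixed compact set $K\times[0,\bar I]$. Let $\omega$ be a continuous, strictly increasing modulus of continuity of $\p_I^2R$ on this set. Given a small $w>0$, we construct $p\in C^2$ with
\[
0\le p(0)\le w,\qquad p'(0)=0,\qquad0\le p''\le4\omega(w),
\]
for which uniqueness holds. We use Sard's lemma for a Lipschitz function of one variable: almost every value is taken only at points where the derivative exists and is nonzero.

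\emph{Step 2: the first separation time.} For a given $p$, let $t_*$ be the infimum of all separation times, and suppose $t_*<\infty$. All admissible solutions agree up to $t_*$. Set $a_-=I(t_*-)$ and $m(J)=\max_{\Gamma(t_*)}\tilde R(\cdot,J)$. There are $x_0\in\Gamma(t_*)$ and a level $a$ such that
\begin{equation}\label{D}
\tilde R(x_0,a)=\p_I\tilde R(x_0,a)=0,\qquad m\ge0\text{ on }[a_-,a],\qquad a\ge\inf I(t_*+),
\end{equation}
the infimum being over admissible multipliers. To see this, take separation times $t_n\to t_*$ and the points $(x_n,a_n)$ of Proposition \ref{sep}, with $a_n=I_n(t_n+)$, and pass to a limit. For $a_-<J<a$ we have $T_n(J)\in[t_*,t_n]$ for large $n$, so (\ref{level}) gives $m(J)\ge0$.

In particular, the following situation is impossible:
\begin{equation}\label{N}
\text{all admissible multipliers have the same $b=I(t_*+)>a_-$, and $m'(b)$ exists and is negative.}
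\end{equation}
Indeed $m(b)=0$, so (\ref{D}) would force $a=b$. Then $\tilde R(x_0,\cdot)$ would touch $m$ from below at $b$, giving $m'(b)=0$.

We start with a constant $p\in(0,w)$ such that $\max_{\Gamma(0)}\tilde R(\cdot,J)$ has a negative derivative at its first zero $b>I_0$. Then $I(0+)=b$ for all admissible solutions, so $t_*>0$.

\emph{Step 3: the perturbation.} Suppose that $0<t_*<\infty$ and $p''=0$ on $[a_-,\bar I]$. Let $Q\in C^2$ vanish on $[0,a_-]$, with $Q''(J)=2\omega(J-a_-)$ for $a_-\le J\le a_-+w$. We claim that, for $x\in\Gamma(t_*)$ and $a'\ge a_-$,
\begin{equation}\label{lift}
\tilde R(x,a')=\p_I\tilde R(x,a')=0\quad\Longrightarrow\quad\tilde R(x,J)+Q(J)>0\ \text{ for }a'<J\le\min(a_-+w,\bar I).
\end{equation}
First, $\p_I^2R(x,\sigma)\ge0$ for some $\sigma\in[a_-,a']$. If $a'>a_-$, this follows from Taylor's formula and $\tilde R(x,a_-)\ge0$. If $a'=a_-$, it follows from Lemma \ref{move}(ii) and (H). Hence $\p_I^2\tilde R(x,J)\ge-\omega(J-a_-)$ for $J\ge a'$, which proves (\ref{lift}).

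By (\ref{D}) and (\ref{lift}), $m+Q>0$ on $(a_-,a_-+w]$; here $a_-+w<\bar I$, since small perturbations of $R$ are negative at $\bar I$. Let $Q''$ decrease linearly to $0$ on an interval $[a_-+w,b']$ so short that $m+Q>0$ on it, and let $Q''=0$ beyond $b'$. By Sard's lemma for $-m/Q$ on $[b',\bar I]$, there is $\lambda\in(1,2)$ such that $m+\lambda Q$ has a negative derivative at its first zero $b>a_-$. Note that $b>b'$. We replace $p$ by $p+\lambda Q$, and speak of the old and the new problem.

\emph{Step 4: the new problem.} Let $I$ be the old multiplier on $[0,t_*)$, continued as an admissible multiplier for the new problem. Let $\hat I$ be any admissible multiplier for the new problem, and $\hat t=|\{\hat I<a_-\}|$. The restriction of $\hat I$ to $[0,\hat t)$ is admissible for the old problem and, if $\hat t<\infty$, can be continued for that problem from the level $a_-$. So $\hat I=I$ up to $\min(\hat t,t_*)$, and $I=a_-$ on $(\hat t,t_*)$ if $\hat t<t_*$. In the latter case $\hat I$ and $I$ cannot separate at a time in $[\hat t,t_*)$: the point given by Proposition \ref{sep} would be a critical zero by Lemma \ref{move}(i), against (H). Thus $\hat I=I$ on $[0,t_*)$.

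By (\ref{adm}) and (\ref{pm}), $\hat I(t_*+)\in\{a_-,b\}$. Suppose that $\hat I(t_*+)=a_-$. Then $\tilde R(\cdot,a_-)=0$ and $\p_I\tilde R(\cdot,a_-)\le0$ on $\Gamma(t_*)$, by (\ref{pm}) and Lemma \ref{stable}. Since $m+\lambda Q>0$ to the right of $a_-$, this derivative vanishes at some point of $\Gamma(t_*)$. But then (\ref{lift}) contradicts Lemma \ref{stable} for the new problem. Hence $\hat I(t_*+)=b$.

Since (\ref{N}) is impossible, the new value of $t_*$ is larger than the old one. If it is finite, the new value of $a_-$ is at least $b$, so it has increased by more than $w$, and $p''=0$ above it. We can therefore repeat Step 3. The successive functions $Q''$ have disjoint supports, so the bounds on $p$ are preserved. After at most $\bar I/w$ repetitions, $t_*=\infty$. \qed

\medskip
This construction uses the $C^2$ topology. For $d\ge2$, we do not know whether uniqueness is also generic in the $C^\infty$ topology.

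\section{Non-uniqueness}
We take $I_0=0$. Both functions $R$ are defined for all real $I$, so any other value of $I_0$ is obtained by translation. By Theorem \ref{exist}, it suffices to construct solutions for small times.

\subsection{Proof of Theorem \ref{t3}(a)}
Two peaks will take turns in carrying the maximum, infinitely often as $t\downarrow0$.

\emph{A building block.} Let $\theta_0$ be the identity outside $[0,\frac74]$, and piecewise affine inside with nodes $(0,0)$, $(1,\frac32)$, $(\frac74,\frac74)$. Let $\theta$ be its convolution with a narrow even mollifier. Then $\theta'>0$, $\theta(s)\ge s$, and $\theta$ is the identity outside a compact subset of $(-1,2)$. Set
\[
\alpha(c)=\int_{-\infty}^c(s-\theta^{-1}(s))\,ds,\qquad\beta(c)=\int_c^\infty(\theta(s)-s)\,ds .
\]
On $[0.9,0.97]$ we have $\alpha'=c/3$ and $\beta'=-c/2$. So $\beta+\frac32\alpha$ is constant there, and $D=\beta-\frac32\alpha$ is strictly decreasing. Moreover $D$ changes sign there, because it is close to its value $\frac7{16}-\frac{c^2}2$ for $\theta_0$. For every $c$ near the zero of $D$, there is thus $c'$ with $D(c')=-D(c)$. This means that
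\begin{equation}\label{cycle}
\beta(c)=\tfrac32\alpha(c'),\qquad\beta(c')=\tfrac32\alpha(c).
\end{equation}

Let $q=\sqrt{2/3}$ and $L_n(s)=q^n(30+s)$ for $n\ge0$. The intervals $B_n=L_n([-1,2])$ are disjoint. On $B_n$, set $\varphi=L_n\circ\theta\circ L_n^{-1}$ if $n$ is even and $\varphi=L_n\circ\theta^{-1}\circ L_n^{-1}$ if $n$ is odd. Elsewhere, set $\varphi(r)=r$. Away from $0$, $\varphi$ is smooth, $\varphi'>0$ and $|\varphi^{(j)}(r)|\le C_j|r|^{1-j}$.

\emph{The data.} Let $f(I)=Ie^{-1/I^2}$. By the chain rule, each derivative of $\varphi\circ f$ is $O(|I|^{-N}e^{-1/I^2})$ near $0$ for some $N$, so $\varphi\circ f\in C^\infty$. Let $b$ be smooth and concave with $b(x)=1-|x|$ for $|x|\ge\frac12$. Let $\zeta:\R\to[0,1]$ be smooth, equal to $0$ near $-1$ and to $1$ near $1$. Define
\[
R(x,I)=b(x)-(1-\zeta(x))f(I)-\zeta(x)\varphi(f(I)).
\]
Then $\p_IR<0$ for $I\ne0$, and (H) holds because $b'(\pm1)\ne0$. Let $G(t)=t^2/2-t^3/3$, and let $G^*$ be its local Legendre transform near $0$. Choose $u_0$ smooth, equal to $-G^*(1-|x|)$ near $\pm1$, negative except at $\pm1$, and tending to $-\infty$. Then (\ref{hyp}) holds for large $\bar I$.

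For small $t$, maximizing paths stay near $-1$ or near $1$. In the variable $y=1-|x|$, the part of the action that does not involve $I$ is
\[
-G^*(y(0))+ty(0)+\int_0^t\Big((t-s)\dot y-\frac{\dot y^2}4\Big)ds .
\]
Its maximum is $G(t)+t^3/3=t^2/2$. With $K=f(I)$, the constraint therefore reads
\begin{equation}\label{X}
\max(X_-,X_+)=0,\qquad X_-(t)=\int_0^t(s-K(s))\,ds,\qquad X_+(t)=\int_0^t\big(s-\varphi(K(s))\big)\,ds .
\end{equation}

\emph{The solutions.} Let $c_n=c$ for even $n$, $c_n=c'$ for odd $n$, and $s_n=L_n(c_n)$. On $(s_n,s_{n-1})$, set $K(s)=s$ if $n$ is even and $K(s)=\varphi^{-1}(s)$ if $n$ is odd. On this interval, one of $X_\pm$ is constant. The other first decreases by $q^{2n}\beta(c_n)$ in $B_n$, and then increases by $q^{2n-2}\alpha(c_{n-1})$ in $B_{n-1}$. By (\ref{cycle}), these amounts are equal. So $X_\pm(s_n)$ do not depend on $n$, hence vanish, and (\ref{X}) holds. Different values of $c$ give different jump times, and all these solutions are admissible by Lemma \ref{auto}. \qed

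\subsection{Proof of Theorem \ref{t3}(b)}
Write $x=(y,z)$, let $\bar I=1$, and take
\[
R=y-y^2+\frac{z^2}{10}-(I-z)^2-I^4,\qquad u_0=v(y)-z^{16},
\]
with $v$ chosen below. The function $R$ is uniformly concave in $x$ and in $I$, and $\max_xR=\frac14+\frac{I^2}9-I^4$. So $R$ satisfies (H) and the assumptions of Theorem \ref{t1}.

\emph{A solution with $I(t)=\sqrt t$.} For this multiplier the action splits into a $y$-part, a $z$-part, and $-t^2/2-t^3/3$. Write $z(s)=\sqrt t\,(\xi+t\phi(s/t))$, with $\xi\in\R$, $\phi\in H^1(0,1)$ and $\phi(0)=0$. The maximum of the $z$-part is
\[
W(t)=t^2\max_{\xi,\phi}\Big\{-t^6\xi^{16}+\int_0^1\Big(2\sqrt r\,(\xi+t\phi)-\frac9{10}(\xi+t\phi)^2-\frac{\dot\phi^2}4\Big)dr\Big\}.
\]
The functional is polynomial in $(t,\xi,\phi)$, is concave in $(\xi,\phi)$, and has a nondegenerate maximum when $t=0$. By the implicit function theorem, $W$ is smooth near $0$ and $W(t)=\frac{40}{81}t^2+O(t^3)$.

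Let $p=\frac12\tanh2t$. For fixed $y(0)=y$, the maximum of the $y$-part is $v(y)+p(y-y^2)+(t-p)/4$. Define a smooth function $G$ near $0$ by
\[
G(p)=\frac{t^2}2+\frac{t^3}3-W(t)-\frac{t-p}4=\frac{p^2}{162}+O(p^3).
\]
Set $v(y)=-G^*(y-y^2)$ near $0$, with $G^*$ the local Legendre transform. Then $v(0)=v'(0)=0$ and $v''(0)=-81$, so $v$ extends to a smooth, uniformly concave function on $\R$. For small $t$ we have $\max_y\{v(y)+p(y-y^2)\}=G(p)$, and so $\max u(t,\cdot)=0$. This solution is continuous and increasing in its multiplier, hence admissible.

\emph{A second solution.} Consider the scheme of Theorem \ref{exist}, and let $T^h(J)=|\{I^h<J\}|$, which vanishes for $J\le h$. Let $0<J\le\frac1{10}$ and $x=(0,J)$. Then $R(x,\sigma)\ge J^2/20$ for $\frac45J\le\sigma\le J$, and $R(x,\sigma)\ge-J^2$ for $0\le\sigma\le\frac45J$. The constant path at $x$ has nonpositive action, so
\[
T^h(J)\le21\,T^h(\tfrac45J)+20J^{14}.
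\]
Since $21(4/5)^{14}<1$, iteration gives $T^h(J)\le CJ^{14}$, uniformly in $h$. The limit is an admissible solution with $I(t)\ge ct^{1/14}$ for small $t$. It differs from the first one. \qed

\section{Application}
We return to (\ref{para}). The convergence results of \cite{PB,BMP,LMP} use $\p_IR<0$ to obtain compactness of $I_\e$; we show that (H) is enough. In addition to (\ref{hyp}), assume that $I_0>0$, $u_0\in C^2$, and, for some $K>0$,
\[
D^2u_0\ge-K,\qquad u_0\le K-|x|^2/K,\qquad|D_x^2R|+|\p_IR|\le K,\qquad\psi\in C^2_b(\R^d),\qquad\inf\psi>0 .
\]
Take $n_\e(0,\cdot)=r_\e e^{u_0/\e}$, with $r_\e$ chosen so that $I_\e(0)=I_0$. Then $\e\log r_\e\to0$.

\begin{theorem}\label{t6}
Assume (H). Assume also that either $R(\cdot,I_0)>0$ on $\Gamma(0)$, or $R(\cdot,I_0)\ge0>\p_IR(\cdot,I_0)$ on $\Gamma(0)$. Then every sequence $\e\to0$ has a subsequence along which $I_\e\to I$ in $L^1_{\rm loc}$ and $u_\e\to u$ locally uniformly, where $(u,I)$ is an admissible solution of (\ref{HJ}).
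\end{theorem}

\begin{proof}
The usual fixed point argument solves (\ref{para}) as long as $I_\e<\bar I$. We work on a bounded time interval $[0,\tau]$.

\emph{Step 1: bounds.} With $B$ a Brownian motion, the Feynman-Kac formula reads
\begin{equation}\label{FK}
n_\e(t,x)=r_\e\,\mathbb E\exp\frac1\e\Big(u_0(x+\sqrt{2\e}B_t)+\int_0^tR(x+\sqrt{2\e}B_{t-s},I_\e(s))\,ds\Big).
\end{equation}
It gives $u_\e\le C-c|x|^2$. So the exterior of a fixed ball contributes exponentially small terms to all integrals below. By H\"older's inequality, (\ref{FK}) also gives $D^2u_\e\ge-K(1+t)$, whence
\begin{equation}\label{fisher}
\int|\nabla u_\e|^2n_\e=-\e\int n_\e\Delta u_\e\le C\e .
\end{equation}
Let $\zeta\in C_c^\infty$ equal $1$ on that ball. With $R$ evaluated at $(x,I_\e(t))$, set
\[
P=\int\psi Rn_\e,\qquad V=\int\psi R^2n_\e,\qquad A=\int\zeta\psi\,\p_IR\,n_\e .
\]
Then $|P|\le C\sqrt V$, and differentiation gives
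\begin{equation}\label{ode}
\e\dot I_\e=P+O(\e^2),\qquad\e\dot P=V+AP+O(\e^2),\qquad\e|\dot A|\le C(\sqrt V+\e).
\end{equation}
If $I_\e=\bar I$, then $P\le-c$. So $I_\e$ does not reach $\bar I$ when $\e$ is small.

\emph{Step 2: use of (H).} There are $c,\delta>0$ such that, for small $\e$,
\begin{equation}\label{nd}
V/\e+A^2\ge c\qquad\text{whenever }I_\e\ge I_0-\delta .
\end{equation}
Otherwise, along a sequence of values of $\e\to0$ and of times, $V/\e\to0$, $A\to0$, $I_\e\to J\ge I_0$, and $n_\e$ tends to a nonzero measure. By (\ref{fisher}),
\[
\int|\nabla R|^2n_\e=-\int R\Big(\Delta R+\frac{\nabla R\cdot\nabla u_\e}\e\Big)n_\e\le C\sqrt{V/\e}+o(1)\to0 .
\]
So the limit measure is carried by the critical zeros of level $J$. By (H), this contradicts $A\to0$.

\emph{Step 3: $I_\e$ is almost nondecreasing.} Let $Z=P-\kappa\e^2A$. Choose $\kappa$ large, then $\e$ small. As long as $I_\e\ge I_0-\delta$, (\ref{ode}) and (\ref{nd}) give, with $C$ independent of $\kappa$,
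\[
\e\dot Z\ge\frac V2+\kappa\e^2A^2-C\e^2+AZ\ge\frac V4+\e^2+AZ .
\]
So once $Z\ge0$ it stays so, and from then on $\dot I_\e\ge-C\e$.

Under the first initial condition, $Z(0)>0$. Under the second, $Z(0)\ge-o(1)$ and $A(0)\le-2\alpha$ for some $\alpha>0$. While $Z<0$ and $A\le-\alpha$, the last inequality yields $\e\dot Z\ge c\sqrt{-Z}(\sqrt V+\e)$, and hence
\[
-\frac d{dt}\sqrt{-Z}\ge c\big(|\dot A|+|\dot I_\e|\big).
\]
So $A$ and $I_\e$ vary only by $o(1)$ during this phase, and $A\le-\alpha$ persists as long as $Z<0$.

In both cases $I_\e$ stays above $I_0-\delta$. Moreover $P\ge-o(1)$, and $I_\e$ is uniformly within $o(1)$ of a nondecreasing function.

\emph{Step 4: the limit.} By Helly's theorem, along a subsequence $I_\e$ converges pointwise to a nondecreasing $I\ge I_0$. By Schilder's theorem, $\sqrt{2\e}B$ satisfies a large deviation principle with rate $\frac14\int|\dot\gamma|^2$. The bracket in (\ref{FK}) is bounded above and continuous in $(t,x,I_\e,\sqrt{2\e}B)\in[0,\tau]\times\R^d\times L^1\times C^0$. For such functionals, Varadhan's lemma says that $\e\log\mathbb E\exp(\cdot/\e)$ tends to the supremum of the functional minus the rate \cite[Theorems 4.3.1 and 5.2.3]{DZ}. Hence $u_\e(t_\e,x_\e)\to u(t,x)$ whenever $(t_\e,x_\e)\to(t,x)$, with $u$ given by (\ref{dpp}).

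Since $I_\e$ is bounded above and away from $0$, we get $\max u(t,\cdot)=0$. Finally, let $I(t-)<J<I(t+)$. There are times $t_\e\to t$ with $I_\e(t_\e)=J$. Any limit of $n_\e(t_\e,\cdot)$ is a nonzero measure carried by $\Gamma(t)$, and $P(t_\e)\ge-o(1)$. This proves (\ref{adm}). A diagonal argument in $\tau$ ends the proof.
\end{proof}

\begin{corollary}
Under the assumptions of Theorem \ref{t6}, the whole family $(u_\e,I_\e)$ converges whenever Theorem \ref{t1} or Theorem \ref{t2} gives uniqueness. In the setting of Theorem \ref{t1}, at every $t>0$ where $I$ is continuous,
\[
n_\e(t,\cdot)\rightharpoonup\frac{I(t)}{\psi(\bar x(t))}\,\delta_{\bar x(t)} .
\]
\end{corollary}

\end{document}
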